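\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Linear systems on blowings-up of $\p^3$]{Dimension and base locus of linear systems on the blowing-up of $\p^3$ along more than 8 general points}
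\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear systems, fat points, base locus, semistable bundles}
\subjclass{14C20, 14H60}

\begin{abstract}
We study surfaces of degree $d$ in $\p^3$ with multiplicities $m_1\geq\cdots\geq m_r$ at any number of general points. For systems in standard form with $d\geq m_1+m_9$, we prove the dimension formula conjectured by Laface and Ugaglia, and show that the base locus consists of lines, whenever $4d$ exceeds $m_1+\cdots+m_8+\frac13(m_9+\cdots+m_r)$ plus an explicit correction term. The coefficient $\frac13$ is the best possible for every $r\geq10$.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\C$.

Fix general points $P_1,\ldots,P_r$ of $\p^n$ and integers $m_1\geq\cdots\geq m_r\geq0$. The hypersurfaces of degree $d$ with multiplicity at least $m_i$ at each $P_i$ give a complete linear system $\cl$ on the blowing-up $X$ of $\p^n$ along these points. One would like to know the dimension and the base locus of $\cl$.

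For $n=2$ both are understood as long as the points lie on a cubic (see~\cite{Ha}). For more points, Nagata's conjecture has recently been proved in~\cite{O1} (see also~\cite{Te}).

For $n=3$, Laface and Ugaglia~\cite{LU} conjectured that, after Cremona reduction, speciality is caused only by lines through two of the points and quadrics through nine of them. When $r\leq8$, De Volder and Laface found the dimension~\cite{DL1} and the base locus~\cite{DL2} of every system. For nine points, Brambilla, Dumitrescu and Postinghel~\cite{BDP} proved the conjecture for multiplicities up to $8$, and for equal multiplicities $m$ in degree at most $2m+1$. De Volder and Laface~\cite{DL3} also computed the dimension for any number of general points of an elliptic quartic curve. This bounds the dimension for general points of $\p^3$, but the quartic becomes a base curve as soon as $\sum m_i>4d$. Finally, the Seshadri constant of $r\geq27$ very general points is known to be $r^{-1/3}$ (\cite{O2}, \cite[Theorem~1.1]{It}); this is an asymptotic statement about equal multiplicities.

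Here we determine the dimension and the base locus in a range which goes beyond $\sum m_i\leq 4d$, with no bound on the number of points or on the multiplicities. Roughly speaking, a point after the eighth counts for only one third of its multiplicity, and one third is optimal. We do not settle the conjecture outside this range. In particular, we do not decide in general when a quadric is a fixed component.

The proof lets $P_9,\ldots,P_r$ approach the elliptic quartic through $P_1,\ldots,P_8$ from general directions. These directions define a vector bundle of rank three on the quartic, and the coefficient $\frac13$ comes from its semistability. The use of semistable bundles of rank two for interpolation on surfaces goes back to Petrakiev~\cite{Pe} and was developed by Dionne and Roth~\cite{DR}; our argument is a version of this idea for threefolds. The normal cone of an elliptic curve is also the starting point of~\cite{O1}.

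Sections~\ref{prel} to~\ref{degen} contain the notation and the tools. The theorems are stated in section~\ref{results} and proved in the two sections which follow it.

\section{Preliminaries}\label{prel}

Let $X$ be the blowing-up of $\p^3$ along $P_1,\ldots,P_r$, with exceptional divisors $E_i$, and let $H$ be the pull-back of a plane. We write $\cl=\cl_3(d;m_1,\ldots,m_r)$ for the class $dH-\sum m_iE_i$, for its line bundle and for its complete linear system. Exponents denote repeated multiplicities. The points are \emph{general} if they lie in a dense open set, which may depend on the system.

The class $\cl$ is in \emph{standard form} if $m_1\geq\cdots\geq m_r\geq0$ and $2d\geq m_1+m_2+m_3+m_4$. Let $\ell_{i,j}\subset X$ be the strict transform of the line $P_iP_j$. Put
\[
t_{i,j}=m_i+m_j-d,\qquad
\lambda(\cl)=\binom{d+3}{3}-\sum_i\binom{m_i+2}{3}+\sum_{i<j,\ t_{i,j}\geq2}\binom{t_{i,j}+1}{3}.
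\]
The curves $\ell_{i,j}$ are disjoint and have normal bundle $\co(-1)^{\oplus2}$. Since $\cl.\ell_{i,j}=-t_{i,j}$, every section of $\cl$ vanishes to order at least $t_{i,j}$ along $\ell_{i,j}$. Let $Y\to X$ be the blowing-up of the $\ell_{i,j}$ with $t_{i,j}>0$, with exceptional divisors $E_{i,j}$, and put
\[
\widetilde\cl=\cl-\sum_{t_{i,j}>0}t_{i,j}E_{i,j}.
\]
Then $H^0(\widetilde\cl)=H^0(\cl)$. If $\widetilde\cl$ is base point free, the base locus of $\cl$ is the union of the $\ell_{i,j}$ with $t_{i,j}>0$, and the general member has multiplicity exactly $t_{i,j}$ along each of them.

We use the following known results.

\begin{theor}[De Volder--Laface]\label{DL}
Let $r\leq8$ and let $\cl$ be in standard form with $d\geq m_1$.
\begin{enumerate}
\item $h^0(\cl)=\lambda(\cl)$ \cite[Theorem~5.3]{DL1}.
\item If $\cl$ is non-empty and $4d-\sum m_i\geq2$, then every base point of $\cl$ lies on a line $\ell_{i,j}$ with $t_{i,j}>0$ \cite[Theorem~6.2]{DL2}.
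\end{enumerate}
\end{theor}

\begin{theor}[{Harbourne \cite[Theorem~III.1]{Ha}}]\label{Harb}
Let $Q$ be a smooth rational surface with $-K_Q$ effective, and let $A$ be a nef divisor with $-K_Q.A\geq2$. Then $A$ is base point free and $h^0(A)=\chi(A)$.
\end{theor}

For a vector bundle $V$ on a smooth curve, $\mumin(V)$ denotes the least slope of a non-zero quotient bundle. It does not decrease along a generically surjective map. Tensor products and symmetric powers of semistable bundles are semistable, so that $\mumin(V\otimes V')=\mumin(V)+\mumin(V')$ (see~\cite[Chapter~3]{HL}). On an elliptic curve, Serre duality shows that $H^1(V)=0$ if $\mumin(V)>0$, and hence that $V$ is globally generated if $\mumin(V)>1$.

\section{The blowing-up along 8 points}\label{eight}

Let $X_8$ be the blowing-up of $\p^3$ along $P_1,\ldots,P_8$, and let $S=\cl_3(2;1^8)$. This is a pencil, spanned by two quadrics $q_1,q_2$. Its base scheme $B$ is the strict transform of a smooth elliptic quartic, and it misses all the $\ell_{i,j}$. The line bundle $\eta=\co_B(S)$ has degree $0$. As the points are general, any given non-zero power of $\eta$ is non-trivial. On a smooth member $Q$ of $S$ we have $-K_Q=B$.

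Throughout this section $N=\cl_3(n;n_1,\ldots,n_8)$ is in standard form, with
\[
n\geq n_1\quad\text{and}\quad N.B=4n-\sum n_i\geq2 .
\]

\begin{lemma}\label{square}
We have $N^2.S\geq0$, with equality only if $N=\cl_3(n;n^2)$.
\end{lemma}

\begin{proof}
We have $N^2.S=2n^2-\sum n_i^2\geq n^2(2-f(a))$, where $a=(n_1,\ldots,n_4)/n$ and $f(a)=a_1^2+a_2^2+a_3^2+5a_4^2$. The point $a$ lies in the polytope $1\geq a_1\geq\cdots\geq a_4\geq0$, $\sum a_i\leq2$. Its non-zero vertices are
\[
(1,0,0,0),\ (1,1,0,0),\ (\tfrac23,\tfrac23,\tfrac23,0),\ (\tfrac12,\tfrac12,\tfrac12,\tfrac12),\ (1,\tfrac12,\tfrac12,0),\ (1,\tfrac13,\tfrac13,\tfrac13),
\]
and there $f$ takes the values $1,2,\frac43,2,\frac32,\frac{16}9$. Since $f$ is strictly convex, $N^2.S\geq0$, and equality forces $N$ to be $\cl_3(n;n^2)$ or a multiple of $S$. The latter is excluded by $N.B\geq2$.
\end{proof}

\begin{lemma}\label{restr}
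The system $N$ is non-empty. For general $Q\in S$ the class $N|_Q$ is nef, and
\[
h^0(N)-h^0(N-S)=h^0(N|_Q)=\chi(N|_Q)=(n+1)^2-\sum\binom{n_i+1}{2}.
\]
\end{lemma}

\begin{proof}
We distinguish three cases:
\[
\text{(a) } n_4=0;\qquad \text{(b) } n_4\geq1,\ n=n_1;\qquad \text{(c) } n_4\geq1,\ n>n_1.
\]
In case (c) let $N'$ have degree $n-2$ and multiplicities $\max(n_i-1,0)$. It is in standard form, its degree is at least its first multiplicity, and $h^0(N')=h^0(N-S)$.

Non-emptiness does not need the hypothesis on $N.B$. In case (a), take $n$ times the plane $P_1P_2P_3$. In case (b) we have $n\geq n_2+n_3+n_4$. Take $n_4$ times the cubic cone over the quartic with vertex $P_1$, together with $n_j-n_4$ planes through $P_1P_j$ for $j=2,3$, and complete the degree with further planes. In case (c), apply induction on $n$ to $N'$ and add a quadric.

A general $Q\in S$ misses the lines $\ell_{i,j}$, because $S.\ell_{i,j}=0$. So $N|_Q$ is nef by theorem~\ref{DL}(2), and $h^0(N|_Q)=\chi(N|_Q)$ by theorem~\ref{Harb}. It remains to compute $h^0(N)-h^0(N-S)$.

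(a) Take $P_1,P_2,P_3$ to be coordinate points and put $b_i=n-n_i$. Counting monomials, the difference is the coefficient of $z^n$ in
\[
\frac{\prod_{i=1}^3(1-z^{b_i+1})-z^2\prod_{i=1}^3(1-z^{b_i})}{(1-z)^4}
=\frac{1+z-\sum_{i=1}^3z^{b_i+1}+z^{b_1+b_2+b_3+2}}{(1-z)^3}.
\]
As $b_1+b_2+b_3\geq n$, this coefficient is $\chi(N|_Q)$.

(b) Here $N-S$ is empty, since its first multiplicity exceeds its degree. Projection from $P_1$ maps $Q$ birationally onto $\p^2$. It identifies both $H^0(N)$ and $H^0(N|_Q)$ with the ternary forms of degree $n$ vanishing to order $n_j$ at the image of $P_j$ for $j\geq2$.

(c) The positive $t_{i,j}$ are the same for $N$ and $N'$. By theorem~\ref{DL}(1), the difference is $\lambda(N)-\lambda(N')=\chi(N|_Q)$.
\end{proof}

\begin{prop}\label{prop8}
\begin{enumerate}
\item The system $\widetilde N$ is base point free.
\item The restriction $H^0(N+jS)\to H^0((N+jS)|_B)$ is surjective for all $j\geq1$. It is also surjective for $j=0$ if $N^2.S>0$.
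\end{enumerate}
\end{prop}

\begin{proof}
(1) By theorem~\ref{DL}(2), we only have to consider the points of a divisor $E_{i,j}$. Put $\ell=\ell_{i,j}$ and $t=t_{i,j}>0$, and let $Q_\ell\in S$ be the member containing $\ell$. The corresponding quadric is smooth, for otherwise $2P_i+2P_j$ would be a plane section of the quartic. It contains no other line $P_aP_b$, for otherwise $P_a+P_b$ would be linearly equivalent on the quartic to $P_i+P_j$ or to $H-P_i-P_j$. Hence $Q_\ell$ misses the other lines, it is isomorphic to its strict transform, and $\widetilde N$ restricts to $A=N|_{Q_\ell}-t\ell$.

On $Q_\ell$ we have $\ell^2=-2$ and $\ell.B=0$. Therefore $A.\ell=t$, $A.B\geq2$ and $\chi(A)=\chi(N|_Q)$. If $C\neq\ell$ is an irreducible curve on $Q_\ell$, some member of $N$ does not contain $C$, so $A.C\geq0$. Thus $A$ is nef, and by theorem~\ref{Harb} it is base point free with $h^0(A)=\chi(N|_Q)$. The kernel of $H^0(\widetilde N)\to H^0(A)$ is $H^0(N-S)$, so this map is surjective by lemma~\ref{restr}. It follows that $\widetilde N$ has no base points on the strict transform of $Q_\ell$.

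The quadric $E_{i,j}$ is covered by the rulings $R$ which map onto $\ell$. They satisfy $\widetilde N.R=0$ and $(S-E_{i,j}).R=1$. So each of them meets the strict transform of $Q_\ell$, and a section which is non-zero at such a point vanishes nowhere on $R$.

(2) The class $N+jS$ satisfies the hypotheses of this section, and $(N+jS)^2.S=N^2.S+2j\,N.B$. By lemma~\ref{square} it is therefore enough to treat $j=0$ with $N^2.S>0$. The map $H^0(N)\to H^0(N|_Q)$ is surjective by lemma~\ref{restr}. As $N|_Q$ is nef and big, $H^1(N|_Q-B)=H^1(K_Q+N|_Q)=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\section{Vector bundles on the elliptic quartic}\label{bundles}

Let
\[
W=\co_B\,s\oplus\eta^{-1}q_1\oplus\eta^{-1}q_2,\qquad T=\Proj\Sym W\longrightarrow B,
\]
where $s,q_1,q_2$ label the summands. The bundle $W$ is semistable of degree $0$. A point of $T$ over $z\in B$ is a non-zero linear form on the fibre $W_z$, up to a scalar. Given points $y_1,y_2,\ldots$ of $T$ in distinct fibres, let $V_j\subset W$ be the sheaf of sections of $\co_T(1)$ which vanish at $y_1,\ldots,y_j$. It has rank $3$ and degree $-j$. Put
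\[
\gamma(1)=\tfrac12,\qquad \gamma(j)=\tfrac j3\quad(j\geq2).
\]

\begin{lemma}\label{semistable}
For general points, $V_j$ is semistable if $j\geq2$, and $\mumin(V_j)=-\gamma(j)$ for all $j\geq1$. The same holds with $\eta$ replaced by any non-trivial line bundle of degree $0$.
\end{lemma}

\begin{proof}
Choose the basis $q_1,q_2$ so that $q_2$ vanishes at $y_1$. Then $V_1=\eta^{-1}\oplus V'$, where $V'\subset\co_B\oplus\eta^{-1}$ has degree $-1$ and contains neither summand. As $\eta$ is non-trivial, these summands are the only line subbundles of degree $0$ of $\co_B\oplus\eta^{-1}$. So $V'$ is stable and $\mumin(V_1)=-\frac12$.

We now pass from $V=V_j$ to $V_{j+1}$, for $j\geq1$. Fix a new point $z\in B$, and let $y=y_{j+1}$ vary in the plane $T_z$. Suppose $F\subset V_{j+1}$ has rank $1$ or $2$ and slope greater than $-(j+1)/3$. We show that $y$ then belongs to a fixed subset of $T_z$ of dimension at most $1$.

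Let $j=1$. Line subbundles of $V$ have degree at most $0$. Subbundles of rank $2$ have degree at most $-1$, since quotient line bundles have degree at least $0$. So $F$ attains these bounds, it is a subbundle of $V$, and $y$ annihilates $F_z$. If $F$ has rank $1$, it is the summand $\eta^{-1}$, and $y$ lies on a line. If $F$ has rank $2$, then $y$ is induced by a surjection $V\to L$ with $\deg L=0$. If $L\not\cong\eta^{-1}$, this kills the summand $\eta^{-1}$, and $y$ lies on the same line. Otherwise $y$ lies on a second line, because $\dim\Hom(V,\eta^{-1})=2$.

Let $j\geq2$, so that $V$ is semistable by induction. Both $F$ and its saturation in $V$ have slope in the interval $(-\frac{j+1}3,-\frac j3]$, whose length is less than $\frac12$. So again $F$ is a subbundle of $V$ and $y$ annihilates $F_z$. There are three cases.
\begin{itemize}
\item[(a)] $j\equiv2\pmod 3$. The interval contains no element of $\frac12\mathbb Z$, so $F$ does not exist.
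\item[(b)] $j\equiv0\pmod 3$. Either $F$ or $V/F$ is a line bundle $L$ of degree $-j/3$, hence one of the Jordan--H\"older factors of $V$. As $V_{j-1}$ is semistable, Riemann--Roch gives $\dim\Hom(L,V)\leq\dim\Hom(L,V_{j-1})=1$. In particular $V\not\cong L^{\oplus3}$, so $\dim\Hom(V,L)\leq2$. Thus $y$ lies on one of finitely many lines.
\item[(c)] $j\equiv1\pmod 3$. Then $F$ has rank $2$ and $L=V/F$ has degree $-(j-1)/3$. For every line bundle of this degree $\dim\Hom(V,L)=1$. So $y$ is determined by $L$, which varies in a curve.\qedhere
\end{itemize}
\end{proof}

Let $\sigma\subset T$ be the divisor $s=0$. By a \emph{configuration} we mean a choice of distinct points $x_9,\ldots,x_r\in T\setminus\sigma$, none of which lies over $B\cap(E_1\cup\cdots\cup E_8)$. Let $\ci=\prod_{i\geq9}\mathfrak m_{x_i}^{m_i}$, and let
\[
\cf_u\subset\Sym^uW
\]
be the direct image of $\ci\otimes\co_T(u)$ on $B$.

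\begin{lemma}\label{translate}
Let $M$ be a line bundle of degree $\delta>0$ on $B$. Suppose that $\mumin(\cf_u)\geq-\delta$, resp.\ that $\cf_u$ is semistable of slope $-\delta$. After moving the configuration by an automorphism of $T$ which preserves $\sigma$ and covers a translation of $B$, we have $H^1(\cf_u\otimes M)=0$, resp.\ $H^0(\cf_u\otimes M)=0$.
\end{lemma}

\begin{proof}
Let $M'$ have degree $\delta$. If the group in question is non-zero for $M'$, there is a non-zero map $\cf_u\to M'^{-1}$, resp.\ $M'^{-1}\to\cf_u$. Then $M'^{-1}$ is a Jordan--H\"older factor of the last Harder--Narasimhan quotient of $\cf_u$. This happens for only finitely many $M'$.

The summands of $W$ have degree $0$, so they are invariant under translations, and every translation lifts to $T$. Moving the configuration by such a lift amounts to replacing $M$ by a translate. Since $\delta>0$, every line bundle of degree $\delta$ is a translate of $M$. So a general translation will do.
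\end{proof}

\section{Degeneration to the normal cone of the quartic}\label{degen}

Let $\cl=\cl_3(d;m_1,\ldots,m_r)$ be in standard form, with $r\geq9$ and $m_r\geq1$. Let $k$ be an integer with
\begin{equation}\label{k}
m_9\leq k\leq\min(m_8,\,d-m_1).
\end{equation}
On $X_8$ put
\[
D=\cl_3(d;m_1,\ldots,m_8),\qquad N=D-kS,\qquad M=D|_B,\qquad \delta=\deg M .
\]
Then $N$ is in standard form, its degree is at least its first multiplicity, and $N.B=\delta$. So section~\ref{eight} applies to $N$ when $\delta\geq2$. The positive $t_{i,j}$ are the same for $\cl$, $D$ and $N$. By theorem~\ref{DL}(1), the equality $h^0(\cl)=\lambda(\cl)$ therefore says that the multiple points $P_9,\ldots,P_r$ impose independent conditions on $H^0(D)$.

We call a configuration \emph{separated} if, in each fibre of $T\to B$, the plane fat points $m_ix_i$ in that fibre impose independent conditions on forms of degree $k-1$. This is automatic when the $x_i$ lie in distinct fibres, because $m_i\leq k$.

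\begin{lemma}\label{local}
For a separated configuration, the map of sheaves $\Sym^uW\to\co_T(u)\otimes\co_T/\ci$ on $B$ is surjective for $u=k-1$ and $u=k$. Moreover, the pull-back of $\cf_k$ surjects onto $\ci\otimes\co_T(k)$.
\end{lemma}

\begin{proof}
Trivialize $W$ over the completed local ring $\C[[\zeta]]$ of a point of $B$. There $\ci=\sum_a\zeta^aJ_a$, where $J_a\subset\co_{\p^2}$ is the ideal of the fat points in this fibre with multiplicities $\max(m_i-a,0)$. By hypothesis $H^1(J_a(k-1))=0$, so $J_a$ is $k$-regular. Hence $H^1(J_a(k))=0$ and $J_a(k)$ is globally generated. Both statements follow.
\end{proof}

\begin{prop}\label{main prop}
Fix a configuration, and let $P_1,\ldots,P_r$ be general.
\begin{enumerate}
\item If $H^0(\cf_k\otimes M)=0$, and no member of $D$ has multiplicity greater than $k$ along $B$, then $\cl$ is empty.
\end{enumerate}
Assume now that $\delta\geq2$ and that the configuration is separated.
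\begin{enumerate}
\setcounter{enumi}{1}
\item If $H^1(\cf_{k-1}\otimes M)=0$, then $h^0(\cl)=\lambda(\cl)>0$.
\item If $H^1(\cf_k\otimes M)=0$ and $N^2.S>0$, then $h^0(\cl)=\lambda(\cl)$.
\item If $\mumin(\cf_{k-1})>1-\delta$, then $\widetilde\cl$ is base point free.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_8$ be the blowing-up of $X_8$ along the lines with $t_{i,j}>0$. Let $\Delta$ be a disc with coordinate $s$, and let $\cy$ be the blowing-up of $Y_8\times\Delta$ along $B\times\{0\}$. The conormal bundle of this curve is $W$, so the exceptional divisor is $T$. The central fibre is $T\cup Y'$, where $Y'$ is the blowing-up of $Y_8$ along $B$ and $T\cap Y'=\sigma$. The line bundle $\cm=\widetilde D-kT$ restricts to
\[
\cm|_T=\co_T(k)\otimes M,\qquad \cm|_{Y'}=\widetilde N+k(S-\sigma).
\]

Put $U=H^0(D)$. Let $U_a$ be the subspace of sections vanishing to order at least $a$ along $B$. Taking leading terms along $B$ gives a map
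\[
\ini_a:U_a\longrightarrow H^0(M\otimes\eta^{-a})\otimes\Sym^a\langle q_1,q_2\rangle
\]
with kernel $U_{a+1}$. Note that
\begin{equation}\label{products}
U_a\supset H^0(N+(k-a)S)\cdot\Sym^a\langle q_1,q_2\rangle\qquad(0\leq a\leq k).
\end{equation}
For $a<k$ choose a complement $G_a$ of $U_{a+1}$ in $U_a$, and put $G=\bigoplus_{a<k}G_a$, so that $U=G\oplus U_k$. Define a linear map $\Phi:U\to H^0(\cy,\cm)$ by $\Phi(f)=s^{k-a}f$ on $G_a$ and $\Phi(f)=f$ on $U_k$. Its restrictions are as follows.
\begin{itemize}
\item On a fibre with $s\neq0$, it is an automorphism of $U$.
\item On $T$, it sends $f\in G_a$ to $s^{k-a}\ini_a(f)$ and $f\in U_k$ to $\ini_k(f)$. Its kernel is $U_{k+1}$.
\item On $Y'$, it kills $G$ and sends $f\in U_k$ to the section of $\widetilde D-k\sigma$ defined by $f$.
\end{itemize}

The map $\cy\to\Delta$ is smooth at the $x_i$. After shrinking $\Delta$, choose disjoint sections through them which avoid $Y'$ and the exceptional locus of $Y_8\to\p^3$. Evaluating the jets of order $m_i-1$ of $\Phi(f)$ along these sections gives a map of vector bundles $\rho$ on $\Delta$, with source $U\otimes\co_\Delta$. For $s\neq0$, the kernel of $\rho_s$ is isomorphic to $H^0(\cl)$ for a particular position of $P_9,\ldots,P_r$. Put $K=\ker\rho_0$. By semicontinuity, $\cl$ is empty for general points if $K=0$, and $h^0(\cl)=\lambda(\cl)=\dim K$ for general points if $\rho_0$ is surjective.

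(1) Here $U_{k+1}=0$, so $K$ embeds in $H^0(\cf_k\otimes M)=0$.

(2) By \eqref{products} and proposition~\ref{prop8}(2), $\ini_a$ is surjective for $a<k$. So $\Phi|_T$ maps $G$ isomorphically onto $s\cdot H^0(\Sym^{k-1}W\otimes M)$. The section $s$ of $\co_T(1)$ does not vanish at the $x_i$. Hence lemma~\ref{local} and the hypothesis show that $\rho_0|_G$ is surjective. It also follows that the projection $K\to U_k$ is surjective, and $U_k\neq0$ because $N$ is non-empty.

(3) Now $\ini_k$ is surjective as well, so $\Phi|_T$ maps $U$ onto $H^0(\Sym^kW\otimes M)$. By lemma~\ref{local} and the hypothesis, $\rho_0$ is surjective.

(4) The bundle $\cf_{k-1}\otimes M$ is globally generated and has no $H^1$. By the proof of (2), $K$ surjects onto $U_k$, and $K\cap G$ restricts on $T$ to $s\cdot H^0(\cf_{k-1}\otimes M)$.

On $Y'$, the pencil $S-\sigma$ is base point free, and so is $\widetilde N$ by proposition~\ref{prop8}(1). By \eqref{products}, $\Phi(K)$ has no base points on $Y'$.

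On $T$, consider the exact sequence
\[
0\longrightarrow\cf_{k-1}\otimes M\stackrel{s}{\longrightarrow}\cf_k\otimes M\longrightarrow N|_B\otimes\Sym^k\langle q_1,q_2\rangle .
\]
The left term is generated by $K\cap G$. The image of $K$ in the right term is $\ini_k(U_k)$. This generates that term by \eqref{products}, since $N$ has no base points on $B$. So $K$ generates $\cf_k\otimes M$, and by lemma~\ref{local} it generates $\ci\otimes\cm|_T$.

Since $\rho_0$ is surjective, every element of $K$ extends to a section of $\ker\rho$ near $s=0$. Blow up the chosen sections in $\cy$, and subtract from $\cm$ the exceptional divisors with coefficients $m_i$. We have shown that the resulting line bundle is generated by its sections along the central fibre. By properness, it is base point free on the nearby fibres. Thus there is a position of the points for which the conditions are independent and $\widetilde\cl$ is base point free. This is an open property, so it holds for general points.
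\end{proof}

\section{Dimension and base locus of linear systems on $X$}\label{results}

Let $\cl=\cl_3(d;m_1,\ldots,m_r)$ be in standard form, with $r\geq9$ and $m_r\geq1$. Put $m_{10}=0$ if $r=9$, and define
\[
\delta=4d-\sum_{i=1}^8m_i,\qquad
w=\frac13\sum_{i=9}^rm_i+\frac{m_9-m_{10}}6,\qquad
\nu=\#\{i\geq9:m_i=m_9\}.
\]
For $r=9$ we have $w=m_9/2$. In all statements the points are general.

\begin{theor}\label{main}
Assume that $d\geq m_1+m_9$ and $\delta\geq2$.
\begin{enumerate}
\item If $\delta\geq w$, then $h^0(\cl)=\lambda(\cl)$, except possibly when
\[
(d;m_1,\ldots,m_8)=(2m_9+c;\,(m_9+c)^2,\,m_9^6)
\]
for some $c$. In that case $h^0(\cl)=\lambda(\cl)>0$ if $\delta\geq w+\frac23\nu$.
\item If $\delta>w+\frac23\nu+1$, then $\widetilde\cl$ is base point free. In particular, the base locus of $\cl$ consists of the lines $\ell_{i,j}$ with $t_{i,j}>0$, with multiplicities $t_{i,j}$.
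\end{enumerate}
\end{theor}

When the last multiplicities are small compared with the first eight, they count for even less.

\begin{theor}\label{small}
Let $e\geq1$ be an integer with $e(m_9+2)\leq\min(m_8,d-m_1)+1$. If
\[
\delta\geq\frac1{3e^2}\sum_{i=9}^rm_i+\frac{m_9}2+1,
\]
then $h^0(\cl)=\lambda(\cl)$ and $\widetilde\cl$ is base point free.
\end{theor}

The next result shows that the coefficients in theorem~\ref{main} cannot be lowered.

\begin{theor}\label{sharp}
Let $\cl=\cl_3(2m+c;(m+c)^2,m^{r-2})$, with $m\geq1$ and $c\geq0$.
\begin{enumerate}
\item Let $r\geq10$. Then $\cl$ is empty if $6c\leq(r-8)m$, and non-empty if $6c\geq(r-8)(m+2)$.
\item Let $r=9$. Then the quadric through the nine points is a fixed component of $\cl$ if $4c<m$, and $\cl$ has no fixed component if $4c\geq m+4$.
\end{enumerate}
\end{theor}

\begin{rem}
For these systems $\delta=2c$. The first inequality in (1) reads $\delta\leq w$, and the first inequality in (2) reads $\delta<w$. So, for every $r\geq9$, theorem~\ref{main}(2) becomes false if $w$ is multiplied by any constant smaller than $1$.

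The hypothesis $d\geq m_1+m_9$ cannot be dropped either. The class $\cl_3(3;3,1^{11})$ has $\delta=2$ and $w=\frac43$, but $\lambda=-1$.
\end{rem}

Letting $m$ grow in theorem~\ref{sharp}(1) gives a statement of Nagata type.

\begin{cor}
On the blowing-up of $\p^3$ along $r\geq10$ very general points, the class $\cl_3(r+4;(r-2)^2,6^{r-2})$ is pseudoeffective, but none of its positive multiples is effective. For $r=10$ it spans the same ray as $\cl_3(7;4^2,3^8)$.
\end{cor}

\begin{cor}
Let $r\geq10$. If $12d\geq(r+16)m$, then $r$ general points of multiplicity $m$ impose independent conditions on surfaces of degree $d$. The Seshadri constant of $\co_{\p^3}(1)$ at $r$ very general points is at least $12/(r+16)$.
\end{cor}

\begin{proof}
The inequality is $\delta\geq w$, and it forces $d>2m$, so theorem~\ref{main}(1) applies. If it is strict, theorem~\ref{main}(2) applies to a large multiple of $\cl_3(d;m^r)$, which is therefore nef.
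\end{proof}

For $r=10$ and $r=11$ the bounds are $\frac6{13}=0.4615\ldots$ and $\frac49=0.4444\ldots$, while the upper bounds $r^{-1/3}$ are $0.4641\ldots$ and $0.4496\ldots$.

\begin{exa}
Take $\cl=\cl_3(70;38,36,31,30^7)$. The multiplicities add up to $315$, which exceeds $4d=280$. We have $\delta=25$, $w=20$ and $\nu=2$, and the only positive $t_{i,j}$ is $t_{1,2}=4$. By theorem~\ref{main},
\[
h^0(\cl)=3704+\binom53=3714,
\]
and the base locus is the line $\ell_{1,2}$ with multiplicity $4$.
\end{exa}

\section{Proof of theorems~\ref{main} and~\ref{small}}

For $1\leq a\leq m_9$ let $j(a)$ be the number of indices $i\geq9$ with $m_i\geq a$. Then $\sum_aj(a)=\sum_{i\geq9}m_i$, and $j(a)=1$ for exactly $m_9-m_{10}$ values of $a$. Hence
\[
\sum_{a=1}^{m_9}\gamma(j(a))=w,\qquad j(m_9)=\nu .
\]

\begin{proof}[Proof of theorem~\ref{main}]
Take $k=m_9$, which satisfies \eqref{k}. As configuration take $x_{8+j}=y_j$, where the $y_j$ are general as in lemma~\ref{semistable}. It is separated.

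A local section of $V_{j(a)}$ vanishes at every $x_i$ with $m_i\geq a$. So multiplication of sections defines a map
\[
V_{j(1)}\otimes\cdots\otimes V_{j(k)}\longrightarrow\cf_k .
\]
It is generically surjective, because $V_j=W$ away from finitely many points. By lemma~\ref{semistable},
\begin{equation}\label{slope1}
\mumin(\cf_k)\geq-w .
\end{equation}

Let $Z\subset B$ be the sum of the images of the $\nu$ points $x_i$ with $m_i=k$. A local equation of $Z$ vanishes at these points, so we also have a generically surjective map
\[
V_{j(1)}\otimes\cdots\otimes V_{j(k-1)}\otimes\co_B(-Z)\longrightarrow\cf_{k-1}.
\]
Therefore
\begin{equation}\label{slope2}
\mumin(\cf_{k-1})\geq-w+\gamma(\nu)-\nu\geq-w-\tfrac23\nu .
\end{equation}

(1) Outside the exceptional case, $N^2.S>0$ by lemma~\ref{square}. If $\delta\geq w$, then by \eqref{slope1} and lemma~\ref{translate} we may assume that $H^1(\cf_k\otimes M)=0$, and proposition~\ref{main prop}(3) applies. If $\delta\geq w+\frac23\nu$, then by \eqref{slope2} and lemma~\ref{translate} we may assume that $H^1(\cf_{k-1}\otimes M)=0$. Proposition~\ref{main prop}(2) then applies, in the exceptional case as well.

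(2) This follows from \eqref{slope2} and proposition~\ref{main prop}(4).
\end{proof}

\begin{proof}[Proof of theorem~\ref{small}]
Put $m=m_9$ and $k=\min(m_8,d-m_1)$. The hypotheses give $k-1\geq em+2(e-1)$ and $\delta\geq2$. In particular \eqref{k} holds.

Let $W^{(e)}=\co_B\oplus\eta^{-e}\oplus\eta^{-e}$ be the subbundle of $\Sym^eW$ spanned by $s^e,q_1^e,q_2^e$. It defines a finite map $T\to T^{(e)}=\Proj\Sym W^{(e)}$ of degree $e^2$. Choose general points $y_1,y_2,\ldots$ of $T^{(e)}$, and let $V_j^{(e)}\subset W^{(e)}$ be the corresponding bundles. Lemma~\ref{semistable} applies to them, as $\eta^e$ is non-trivial. Let $x_9,x_{10},\ldots,x_r$ run first through the $e^2$ preimages of $y_1$, then through those of $y_2$, and so on.

In its fibre, the preimage of $y_j$ is a reduced complete intersection of two curves of degree $e$. If $J$ is its ideal, there is a resolution
\[
0\to\co_{\p^2}(-em-e)^{\oplus m}\to\co_{\p^2}(-em)^{\oplus(m+1)}\to J^m\to0 .
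\]
So $H^1(J^m(u))=0$ for $u\geq em+e-2$, and the configuration is separated.

Multiplication of sections defines a map
\[
\Sym^{k-1-em}W\otimes\bigotimes_{a=1}^mV^{(e)}_{\lceil j(a)/e^2\rceil}\longrightarrow\cf_{k-1}.
\]
If $\alpha_0+\alpha_1+\alpha_2=k-1$, then $e\sum\lfloor\alpha_i/e\rfloor\geq k-1-3(e-1)>e(m-1)$. Hence every monomial of degree $k-1$ is divisible by a product of $m$ factors taken from $s^e,q_1^e,q_2^e$, and the map is generically surjective. Since $\gamma(\lceil j/e^2\rceil)<j/(3e^2)+\frac12$ for $j\geq1$, we obtain
\[
\mumin(\cf_{k-1})>-\frac1{3e^2}\sum_{i\geq9}m_i-\frac m2\geq1-\delta .
\]
The theorem follows from parts (2) and (4) of proposition~\ref{main prop}.
\end{proof}

\section{Proof of theorem~\ref{sharp}}

The system $\cl$ is in standard form, with $d=m_1+m_9$, $\delta=2c$ and $\nu=r-8$.

(1) We have $w=(r-8)m/3$. So $6c\geq(r-8)(m+2)$ is the inequality $\delta\geq w+\frac23\nu$, and then $\cl$ is non-empty by theorem~\ref{main}(1).

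Assume now that $6c\leq(r-8)m$. We apply proposition~\ref{main prop}(1) with $k=m$ and a general configuration.

A general plane through $P_1$ and $P_2$ meets the quartic in two further points. The conics cut on such planes by the quadrics of the pencil pass through all four points, and they sweep out a dense subset of $\p^3$. A member of $D$ with multiplicity at least $m+1$ along the quartic would contain all these conics, because
\[
2(2m+c)<2(m+c)+2(m+1).
\]
So there is no such member.

It remains to show that $H^0(\cf_m\otimes M)=0$. Near the image of $x_i$, choose a local parameter $\zeta$ on $B$ and a frame $s,v_1,v_2$ of $W$ such that $v_1,v_2$ vanish at $x_i$. There $V_{r-8}$ has the frame $\zeta s,v_1,v_2$, and $\cf_m$ is generated by the monomials of degree $m$ in this frame. Hence $\cf_m=\Sym^mV_{r-8}$. As $r-8\geq2$, this bundle is semistable of slope $-w$ by lemma~\ref{semistable}. If $\delta<w$, then $\cf_m\otimes M$ has negative slope and no sections. If $\delta=w$, we use lemma~\ref{translate}.

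(2) Here $w=m/2$ and $\nu=1$. If $4c\geq m+4$, then $\delta>w+\frac53$. By theorem~\ref{main}(2), the base locus of $\cl$ is supported on $\ell_{1,2}$.

Assume now that $4c<m$, and let $Q\subset X$ be the strict transform of the quadric through the nine points. The system $\cl$ is non-empty, since it contains $mQ$ together with $c$ planes through $P_1P_2$. Fix an integer $a>m$, and put
\[
\cl'=\cl_3(9a+1;(5a+1)^2,(4a)^7).
\]
By the previous paragraph, $\cl'$ has no base points outside $\ell_{1,2}$. This line is disjoint from $Q$, so $\cl'|_Q$ is nef. On the other hand,
\[
\cl.\cl'.Q=2a(4c-m)+2m<0 .
\]
Therefore $\cl|_Q$ has no sections, and $Q$ is contained in every member of $\cl$. \qed

\end{document}
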